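\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\e{\epsilon}\def\z{\zeta}\def\x{\xi}\def\l{\lambda}\def\o{\omega}
\def\P{\mathcal{P}}\def\mm{\mathcal{M}}\def\mn{\mathcal{N}}
\def\cof{{\rm cof}}
\def\sfin{\square^{\mbox{\tiny\it fin}}_{\l,D}}
\def\sfino{\square^{\mbox{\tiny\it fin}}_{\aleph_1,D}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}

\title{Regular Reduced Powers and the\\ Finite Square Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kennedy, Shelah and V\"a\"an\"anen proved the finite square principle
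$\sfin$ for doubly$^+$ regular filters $D$ on a regular cardinal
$\l>\aleph_0$. We show that at $\aleph_1$ the principle holds for
{\em every} regular filter under each of the assumptions PFA,
$\mathfrak d=\aleph_1$ and $\mathfrak b>\aleph_2$. Thus under PFA,
elementarily equivalent models of size at most $\aleph_2$, in a
vocabulary of size at most $\aleph_1$, have isomorphic reduced powers
by every regular filter on $\o_1$. In $ZFC$ we prove $\sfin$, at every
regular $\l$, for all doubly regular filters and for all
$\l^+$-saturated regular filters. We also determine the singular
cardinals $\l>2^{\cof(\l)}$ to which the last result extends.
\end{abstract}

\section{Introduction}\label{sec1}

Kennedy and Shelah \cite{KS1,KS2} reduced several questions about
reduced products to the following statement about a filter $D$ on an
infinite cardinal $\l$.

\begin{description}
\item[$\sfin$:] One can choose sets $C^\x_\a\subseteq\a+1$ and integers
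$n_\x$, for $\a<\l^+$ and $\x<\l$, so that
\begin{description}
\item[(i)] $|C^\x_\a|<n_\x$,
\item[(ii)] $C^\x_\b=C^\x_\a\cap(\b+1)$ whenever $\b\in C^\x_\a$,
\item[(iii)] $\{\x:\b\in C^\x_\a\}\in D$ whenever $\b\le\a$.
\end{description}
\end{description}

The principle implies that $D$ is regular. It passes from a filter to
its extensions, so the smaller the filter, the stronger the statement.

Its interest lies in the following consequences \cite{KS1,KS2}. Call two
models {\bf $EF_\g$-equivalent} if the second player has a winning
strategy in the Ehrenfeucht-Fra\"\i ss\'e game of length $\g$ between
them. Suppose that $\sfin$ holds and that $\mm_i\equiv\mn_i$, $i<\l$,
are models in a vocabulary of size at most $\l$. Then $\prod_i\mm_i/D$
and $\prod_i\mn_i/D$ are $EF_{\l^+}$-equivalent. They are therefore
isomorphic if $2^\l=\l^+$ and the factors have size at most $\l^+$. If
$D$ is maximal, its ultrapowers in such vocabularies are also
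$\l^{++}$-universal. Isomorphism and universality are the subjects of
Problems 18 and 19 of Chang and Keisler \cite{CK}.

Two kinds of positive result are relevant here. The first kind
restricts the universe. By \cite{KS1}, $\sfin$ holds for all regular
filters on $\l$ if the transfer principle
$(\aleph_1,\aleph_0)\to(\l^+,\l)$ holds, for instance if
$\l^{<\l}=\l$. The second kind restricts the filter. Following work of
Benda \cite{Be} and Hyttinen \cite{H} on variants of goodness, Kennedy,
Shelah and V\"a\"an\"anen \cite{KSV2} proved in $ZFC$ that $\sfin$ holds
if $\l>\aleph_0$ is regular and $D$ is doubly$^+$ regular. At singular
cardinals the principle can fail, granted large cardinals
\cite{KS2,KSV1}.

We strengthen the theorem of \cite{KSV2} as follows.

\begin{description}
\item[(A)] At $\l=\aleph_1$, regularity of $D$ is by itself sufficient
for $\sfin$ if the Proper Forcing Axiom (PFA) holds, if
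$\mathfrak d=\aleph_1$, or if $\mathfrak b>\aleph_2$.
\item[(B)] In $ZFC$, if $\l$ is regular, then $\sfin$ holds for every
doubly regular filter $D$. It also holds for every regular filter $D$
such that $\P(\l)/D$ has no strictly increasing sequence of length
$\l^+$, in particular for every $\l^+$-saturated regular filter.
\item[(C)] If $\l$ is singular, the conclusions of (B) follow from the
existence of a locally small subadditive colouring of $[\l^+]^2$ with
$\cof(\l)$ colours. If $2^{\cof(\l)}<\l$, they are equivalent to it.
\end{description}

Here $\mathfrak b$ and $\mathfrak d$ are the bounding and dominating
numbers of ${}^\o\o$. The transfer principle cannot give (A), since PFA
refutes it at $\aleph_1$.

We use two tools of Todorcevic: the function $\rho$ of \cite{T2}, and
the method of elementary submodels as side conditions \cite{T1}. The
task in (A) is to pass from countable to finite sets of predecessors on
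$\o_2$. A similar task occurs in the work of Wehrung \cite{W} and Notaro
\cite{N} on lower finite lattices, although we use none of their
results.

Section~\ref{sec2} restates $\sfin$ in terms of forests and treats
doubly regular filters. Section~\ref{sec3} completes the proofs of (B)
and (C). Section~\ref{sec4} gives a covering condition under which all
regular filters satisfy $\sfin$, and this yields the last two cases of
(A). The case of PFA is proved in Section~\ref{sec5}.
Section~\ref{sec6} lists what we leave open.

\section{Filters extending the cobounded filter}\label{sec2}

All filters are proper. When a filter $D$ is understood, ``a.e.'' means
``for all $\x$ in some member of $D$''. A filter on a set $I$ is
$\l$-regular if and only if there is $s:I\to[\l]^{<\o}$ such that each
$i<\l$ belongs to $s(\x)$ a.e. We call $s$ a {\em regularizer}. A filter
on a set of size $\l$ is {\em regular} if it is $\l$-regular.

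A {\em forest} on an ordinal is a transitive relation $\prec$, contained
in the usual order, in which the predecessors of each point are
linearly ordered. It has {\em finite height} if one integer bounds the
number of predecessors of all points. We often define a forest by giving
some points $\b$ a {\em parent} below $\b$. The predecessors of $\b$ are
then its parent, the parent of its parent, and so on.

Through the correspondence $C^\x_\b=\{\a:\a\preceq_\x\b\}$, the
principle $\sfin$ says that there are forests $\prec_\x$ on $\l^+$, each
of finite height, such that
$$\a<\b<\l^+\quad\Longrightarrow\quad\a\prec_\x\b\ \mbox{ a.e.}$$
We call such a family a {\em finite square on $\l^+$} for $D$, whatever
the underlying set of $D$ is. The next observation is from \cite{KS1}.

\begin{observation}\label{transfer}
If some filter $D^*$ generated by $\l$ sets has a finite square on
$\l^+$, then $\sfin$ holds for every regular filter $D$ on $\l$.
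\end{observation}

\pf Let $\{Y_i:i<\l\}$ generate $D^*$ and let $s$ be a regularizer of
$D$. Choose $\pi(\x)\in\bigcap_{i\in s(\x)}Y_i$. The preimage under
$\pi$ of any member of $D^*$ lies in $D$. So the forests
$\prec_{\pi(\x)}$ form a finite square for $D$. \qed

\begin{definition}
$S_\l$ is the statement that there are forests $<_\d$, $\d<\l$, on
$\l^+$ such that
\begin{description}
\item[(a)] $\a<_\e\b$ and $\e\le\d$ imply $\a<_\d\b$,
\item[(b)] if $\a<\b$, then $\a<_\d\b$ for some $\d$,
\item[(c)] in each $<_\d$, every point has fewer than $\l$ predecessors.
\end{description}
\end{definition}

It makes no difference if the sequence has length $\cof(\l)$ instead of
$\l$. Colouring $\{\a,\b\}$ by the least $\d$ in (b), we see that $S_\l$
asserts the existence of a locally small subadditive colouring
$[\l^+]^2\to\cof(\l)$, in the terminology of \cite{LR}. For singular
$\l$ it is a variant of the principle $\mathcal S_\l$ used in
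\cite{KS1}.

\begin{fact}[Todorcevic]\label{rho}
$S_\l$ holds for every regular $\l\ge\aleph_0$.
\end{fact}

For a proof see \cite[Lemmas 9.1.1 and 9.1.2]{T2} or
\cite[Lemma 3.15]{LR}. Whenever $S_\l$ is assumed we fix witnessing
forests, and we write $h_\d(\b)$ for the order type of
$\{\a:\a<_\d\b\}$. Thus $h_\d(\b)<\l$, the value $h_\d(\b)$ is
nondecreasing in $\d$, and $\a<_\d\b$ implies $h_\d(\a)<h_\d(\b)$.

Following \cite{KSV2}, a filter $D$ on $\l$ is {\em doubly regular} if
there are disjoint sets $u_i\in[\l]^\l$, $i<\l$, carrying regular
filters $D_i$, such that $A\in D$ whenever $A\cap u_i\in D_i$ for all
sufficiently large $i$. The stronger notion of a {\em doubly$^+$
regular} filter requires $A\in D$ whenever this happens on a club of
$i$. The proof in \cite{KSV2} needs the stronger notion.
Fact~\ref{rho} lets us do without it.

\begin{theorem}\label{double}
Assume $S_\l$. Then $\sfin$ holds for every doubly regular filter $D$ on
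$\l$.
\end{theorem}

\pf Let $s_i$ be a regularizer of $D_i$. For $\x\in u_i$ put
$\a\prec_\x\b$ if $\a<_i\b$ and $h_i(\a),h_i(\b)\in s_i(\x)$. This is a
forest in which each point has at most $|s_i(\x)|$ predecessors. For the
remaining $\x$ use the empty forest. If $\a<\b$, then $\a<_i\b$ for all
large $i$, and for these $i$ we have
$\{\x\in u_i:\a\prec_\x\b\}\in D_i$. \qed

\section{Saturated filters}\label{sec3}

A filter $D$ on $\l$ is {\em $\l^+$-saturated} if $\P(\l)/D$ has no
antichain of size $\l^+$. Examples are the filters of sets of measure
one for finitely additive probability measures on $\P(\l)$, and
intersections of at most $\l$ ultrafilters. For such $D$ the algebra
$\P(\l)/D$ has no strictly increasing sequence of length $\l^+$, since
the successive differences would form an antichain.

We first show that to obtain $\sfin$ it is enough to have coherent
finite sets which are unbounded in $\l^+$. They need not cover it.

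\begin{lemma}\label{extract}
Let $D$ be a filter on $\l$. Suppose that, for $\b<\l^+$ and $\x<\l$, we
have sets $R_\b(\x)\subseteq\l^+$ with $|R_\b(\x)|\le n_\x<\o$, and that
\begin{description}
\item[(a)] if $\a<\b$, then $R_\a(\x)$ is an initial segment of
$R_\b(\x)$ a.e.,
\item[(b)] for every $\g<\l^+$ there is $\b$ such that
$R_\b(\x)\not\subseteq\g$ a.e.
\end{description}
Then $\sfin$ holds.
\end{lemma}

\pf By (a), all sufficiently large $\b$ work in (b). So we can choose by
recursion ordinals $\g_\e$ and increasing ordinals $\b_\e$, $\e<\l^+$,
such that $R_{\b_\z}(\x)\subseteq\g_\e$ for all $\z<\e$ and all $\x$,
and
$$A_\e=\{\x:R_{\b_\e}(\x)\not\subseteq\g_\e\}\in D.$$
For $\z<\e$ put $\z\prec_\x\e$ if $\x\in A_\z\cap A_\e$ and
$R_{\b_\z}(\x)$ is an initial segment of $R_{\b_\e}(\x)$. This relation
is transitive, and for each pair $\z<\e$ it holds a.e.

If $\z<\e$ and $\x\in A_\e$, then
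$R_{\b_\e}(\x)\not\subseteq R_{\b_\z}(\x)$. Any two initial segments of
one set are comparable. It follows that the $\prec_\x$-predecessors of a
point are linearly ordered by $\prec_\x$, and that there are at most
$n_\x$ of them. \qed

\begin{theorem}\label{chain}
Assume $S_\l$. Let $D$ be a regular filter on $\l$ such that $\P(\l)/D$
has no strictly increasing sequence of length $\l^+$. Then $\sfin$
holds.
\end{theorem}

\pf Let $s$ be a regularizer of $D$. For $\x,\d<\l$ and $\b<\l^+$ let
$$B^\x_\d(\b)=\bigcup_{\e\in s(\x),\ \e\ge\d}
\{\a:\a\le_\e\b\mbox{ and }h_\e(\a)\in s(\x)\}.$$
This set has at most $|s(\x)|^2$ elements, and it shrinks as $\d$ grows.
Since the $<_\e$ form an increasing sequence of forests,
\begin{equation}\label{coh}
\b\le_\d\b'\quad\Longrightarrow\quad
B^\x_\d(\b)=B^\x_\d(\b')\cap(\b+1).
\end{equation}

For $\g\le\b$ let $a_{\g\b}(\x)$ be the largest $\d\in s(\x)$ with
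$B^\x_\d(\b)\not\subseteq\g$, or $0$ if there is none. Then for every
$\d$ with $0<\d<\l$,
\begin{equation}\label{level}
\d\le a_{\g\b}(\x)\quad\Longleftrightarrow\quad
B^\x_\d(\b)\not\subseteq\g.
\end{equation}
If $\d$ and $h_\d(\b)$ lie in $s(\x)$, then $\b\in B^\x_\d(\b)$. Hence
\begin{equation}\label{large}
\mbox{for each }\d<\l,\qquad a_{\g\b}(\x)\ge\d\ \mbox{ a.e.}
\end{equation}
Moreover, if $\g\le\g'\le\b\le\b'$, then
\begin{equation}\label{mono}
a_{\g'\b}\le a_{\g\b}\le a_{\g\b'}\ \mbox{ a.e.}
\end{equation}
The first inequality is immediate. For the second, (\ref{large}) shows
that $\b\le_{a_{\g\b}(\x)}\b'$ a.e., and we apply (\ref{coh}).

For functions $a,b:\l\to\l$ write $[a\le b]$ for the class of
$\{\x:a(\x)\le b(\x)\}$ in $\P(\l)/D$. By hypothesis, every
nondecreasing sequence of length $\l^+$ in this algebra is eventually
constant. Taking complements, the same holds for nonincreasing
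sequences. We denote the eventual value by $\lim$. Define
$$X(a)=\lim_\g\,\lim_\b\,[a\le a_{\g\b}].$$
By (\ref{mono}) the inner sequence is nondecreasing and the outer one is
nonincreasing, so the definition makes sense. If $a\le b$ a.e., then
$X(a)\ge X(b)$. Using (\ref{mono}) again, we can therefore choose
$A\subseteq\l$ whose class is
$$[A]=\lim_\g\,\lim_\b\,X(a_{\g\b}).$$
This time the inner sequence is nonincreasing and the outer one is
nondecreasing.

We define the forests $\prec_\x$ separately for $\x\in A$ and for
$\x\notin A$. If one of these two sets is null, we use empty forests on
it. On a positive one we apply Lemma~\ref{extract} to the filter
generated by $D$ and that set. In each case below, ``a.e.'' refers to
this filter.
\medskip

\noindent{\bf Case 1:} The set $A$. Choose $a=a_{\g_0\b_0}$ with
$X(a)=[A]$, and let
$$R_\b(\x)=B^\x_{a(\x)}(\b).$$
Condition (a) of the lemma follows from (\ref{coh}) and (\ref{large}).
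Given $\g$, there is $\b\ge\g$ with $[a\le a_{\g\b}]\ge X(a)=[A]$. Since
$a>0$ a.e., (\ref{level}) gives $R_\b(\x)\not\subseteq\g$ a.e. This is
condition (b).
\medskip

\noindent{\bf Case 2:} The set $\l\setminus A$. Given $\g$, choose
$\b_1\ge\g$ with $X(a_{\g\b_1})\le[A]$. Then choose $\g^*>\b_1$ with
$\lim_\b[a_{\g\b_1}\le a_{\g^*\b}]\le[A]$. Every term of this
nondecreasing sequence is below $[A]$. So for every $\b\ge\g^*$,
\begin{equation}\label{drop}
a_{\g^*\b}<a_{\g\b_1}\le a_{\g\b}\ \mbox{ a.e.}
\end{equation}
Let
$$M_\b(\x)=\{\max B^\x_\d(\b):\d<\l,\ B^\x_\d(\b)\ne\emptyset\},$$
a set with at most $|s(\x)|$ elements.
\medskip

\noindent{\bf Claim:} If $\b\ge\g^*$, then a.e.
$$M_\b(\x)\cap\g=M_{\g^*}(\x)\cap\g\qquad\mbox{and}\qquad
M_\b(\x)\cap[\g,\g^*)\ne\emptyset.$$

By (\ref{large}) and (\ref{drop}) we may assume that $\d=a_{\g\b}(\x)$
satisfies $\d>a_{\g^*\b}(\x)$ and $\g^*\le_\d\b$. By (\ref{level}) the
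maximum of $B^\x_\d(\b)$ lies in $[\g,\g^*)$, which proves the second
assertion. For $\e\ge\d$ we have $B^\x_\e(\b)\subseteq\g^*$, so
$B^\x_\e(\b)=B^\x_\e(\g^*)$ by (\ref{coh}). For $\e<\d$, both
$B^\x_\e(\b)$ and $B^\x_\e(\g^*)$ contain $B^\x_\d(\b)$, so both have
maximum at least $\g$. This proves the first assertion.
\medskip

Now put $R_\g(\x)=M_{\g^*}(\x)\cap\g$. By the Claim,
$R_\g(\x)=M_\b(\x)\cap\g$ a.e.\ for every $\b\ge\g^*$. Using a common
large $\b$ for two values of $\g$, we get condition (a). In the same way
the second assertion gives $R_{\g^*}(\x)\not\subseteq\g$ a.e., which is
condition (b). \qed

Statement (B) follows from Fact~\ref{rho} and Theorems~\ref{double} and
\ref{chain}. The next theorem completes the proof of (C). The filter
used for the converse is a sum of the kind considered in \cite{KSV1},
and the forests are obtained from it much as in \cite{KS1}.

\begin{theorem}\label{singular}
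Let $\l$ be singular with $2^{\cof(\l)}<\l$. Then $\sfin$ holds for
every $\l^+$-saturated regular filter $D$ on $\l$ if and only if $S_\l$
holds.
\end{theorem}

\pf One direction is Theorem~\ref{chain}. For the other, let
$\nu=\cof(\l)$ and let $\langle\l_\d:\d<\nu\rangle$ be an increasing
sequence of infinite cardinals cofinal in $\l$. Partition $\l$ into sets
$u_\d$ of size $\l_\d$, and take a regular ultrafilter $U_\d$ on each
$u_\d$. Let $D$ consist of the sets $A$ such that $A\cap u_\d\in U_\d$
for all large $\d<\nu$.

The union of regularizers of the $U_\d$ is a regularizer of $D$. The
class of $A$ modulo $D$ is determined by $\{\d:A\cap u_\d\in U_\d\}$, so
$|\P(\l)/D|\le 2^\nu<\l$. Thus $D$ is regular and $\l^+$-saturated, and
by assumption it has a finite square $\langle\prec_\x:\x<\l\rangle$. For
$\d<\nu$ put
$$\a<_\d\b\quad\Longleftrightarrow\quad
\{\x\in u_\e:\a\prec_\x\b\}\in U_\e\ \mbox{ for all }\e\in[\d,\nu).$$
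These relations are forests, they increase with $\d$, and their union is
the order of $\l^+$. Each $<_\d$-predecessor of $\b$ is a
$\prec_\x$-predecessor of $\b$ for some $\x\in u_\d$. So $\b$ has at
most $\l_\d$ such predecessors. \qed

\section{Arbitrary regular filters}\label{sec4}

We now drop all assumptions on $D$ other than regularity. By
Observation~\ref{transfer}, this means that we must merge finitely many
pieces of the forests $<_\d$ into one forest of finite height. To do so
we need finite bounds on the way the branches of one forest sit inside
those of a later one.

A {\em slalom} is a function whose values are finite sets. A slalom
$\sigma$ {\em catches} a function $f$ if $f(x)\in\sigma(x)$ for every
$x$ in the domain of $f$.

\begin{theorem}\label{slalom}
Assume $S_\l$. Assume also that for every infinite cardinal $\mu<\l$ and
every set of at most $\l^+$ functions $\mu\to\mu$, there is a set of at
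most $\l$ slaloms such that each of the functions is caught by one of
them. Then $\sfin$ holds for every regular filter $D$ on $\l$.
\end{theorem}

\pf For $\b<\l^+$ and $\d<\l$ define a partial function $f_{\b\d}$ by
$$f_{\b\d}\big(h_\d(\g),\e,h_\e(\a)\big)=h_\d(\a)
\qquad(\e<\d,\ \ \a<_\e\g\le_\d\b).$$
It is well defined: the first argument determines $\g$, and the other
two then determine $\a$. If $\b'<_\d\b$, then
$f_{\b'\d}\subseteq f_{\b\d}$. Each $f_{\b\d}$ is a partial function
from $\eta^3$ to $\eta$ for some $\eta<\l$. Applying the hypothesis for
each infinite $\eta<\l$ (finite $\eta$ being trivial), we obtain a set
$\Sigma$ of at most $\l$ slaloms $\l^3\to[\l]^{<\o}$ such that every
$f_{\b\d}$ is caught by a member of $\Sigma$.

Let $I=[\l]^{<\o}\times[\Sigma]^{<\o}$. Let $D^*$ be the filter on $I$
generated by the $\l$ sets $\{(t,w):t\supseteq t_0,\ w\supseteq w_0\}$,
where $(t_0,w_0)\in I$. It suffices to find a finite square for $D^*$.
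Fix $(t,w)\in I$. We construct the forest $\prec$ belonging to this
index.

Define sets $H_\d$ by recursion on $\d\in t$. Let $H_\d$ be the smallest
superset of $t$ such that
\begin{equation}\label{close}
x\in H_\d,\ \ \e\in t\cap\d,\ \ y\in H_\e,\ \ \sigma\in w
\quad\Longrightarrow\quad\sigma(x,\e,y)\cap x\subseteq H_\d.
\end{equation}
If the earlier sets are finite, then each $x$ contributes finitely many
ordinals, all smaller than $x$. So $H_\d$ is finite by K\"onig's Lemma.
For $\d\in t$ let
$$A_\d=\{\b<\l^+:h_\d(\b)\in H_\d\mbox{ and some }\sigma\in w
\mbox{ catches }f_{\b\d}\}.$$

\noindent{\bf Claim 1:} If $\e\le\d$ are in $t$, $\a\in A_\e$,
$\b\in A_\d$ and $\a<_\e\b$, then $\a\in A_\d$.
\medskip

We may assume $\e<\d$. Let $\sigma\in w$ catch $f_{\b\d}$. Since
$\a<_\d\b$, it also catches $f_{\a\d}$. Furthermore
$$h_\d(\a)\in\sigma\big(h_\d(\b),\e,h_\e(\a)\big)\cap h_\d(\b),$$
so $h_\d(\a)\in H_\d$ by (\ref{close}). This proves Claim 1.
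\medskip

For $\b\in\bigcup_{\d\in t}A_\d$ let $d(\b)$ be the largest $\d\in t$
with $\b\in A_\d$. The set $\{\g\in A_{d(\b)}:\g<_{d(\b)}\b\}$ is
finite, because $h_{d(\b)}$ maps it injectively into $H_{d(\b)}$. If it
is nonempty, let its maximum be the parent of $\b$. No other point has a
parent. This defines $\prec$.

Attach to $\b$ the pair $(d(\b),h_{d(\b)}(\b))$. When we pass from $\b$
to its parent, either the first coordinate increases, or it stays the
same and the second coordinate decreases. Hence no pair occurs twice
along a branch, and every point has at most $\sum_{\d\in t}|H_\d|$
predecessors.
\medskip

\noindent{\bf Claim 2:} If $\e\in t$, $\a,\b\in A_\e$ and $\a<_\e\b$,
then $\a\prec\b$.
\medskip

We use induction on $\b$, for all $\e$ at once. Let $\d=d(\b)\ge\e$.
Then $\a<_\d\b$, and $\a\in A_\d$ by Claim 1. So $\b$ has a parent
$\g\in A_\d$, and $\a\le_\d\g$. Either $\a=\g$, or $\a\prec\g$ by the
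induction hypothesis. In both cases $\a\prec\b$, and Claim 2 follows.
\medskip

Finally let $\a<\b<\l^+$ be arbitrary. Choose $\e$ with $\a<_\e\b$, and
choose $\sigma\in\Sigma$ catching $f_{\b\e}$. For $D^*$-almost all
$(t,w)$ we have $\e,h_\e(\a),h_\e(\b)\in t$ and $\sigma\in w$. For these
indices $\a,\b\in A_\e$, so $\a\prec\b$ by Claim 2. \qed

The covering hypothesis is trivial if $2^{<\l}=\l$, so we recover the
case $\l^{<\l}=\l$ of \cite{KS1} without using the two-cardinal theorem.
At $\aleph_1$ it is much weaker than the Continuum Hypothesis.

\begin{corollary}\label{invariants}
$\sfino$ holds for every regular filter $D$ on $\o_1$ in each of the
following situations:
\begin{enumerate}
\item $\mathfrak d=\aleph_1$.
\item $\mathfrak b>\aleph_2$.
\item There is an inner model $W$ of $ZFC$ with the same $\aleph_1$ and
$\aleph_2$, and some function in ${}^\o\o$ eventually dominates all
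members of $W\cap{}^\o\o$.
\end{enumerate}
\end{corollary}

\pf If $f\le g$ everywhere, then the slalom
$n\mapsto\{0,\dots,g(n)\}$ catches $f$. If $f\le g$ eventually, the same
is true after a finite modification of $g$. So in (1) there are
$\aleph_1$ slaloms which between them catch all of ${}^\o\o$. In (2),
countably many slaloms suffice for any $\aleph_2$ functions. In both
cases Fact~\ref{rho} and Theorem~\ref{slalom} apply.

In (3), choose the forests $<_\d$ in $W$. Then every $f_{\b\d}$ lies in
$W$, and every $\eta<\o_1$ is countable in $W$. For each $\eta$,
countably many slaloms therefore catch all the $f_{\b\d}$ which are
partial functions from $\eta^3$ to $\eta$. This gives the set $\Sigma$,
and the proof of Theorem~\ref{slalom} needs nothing else. \qed

In particular the conclusion follows from Martin's Axiom if
$2^{\aleph_0}\ne\aleph_2$, and it holds after one Hechler real is added
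to any model of $ZFC$.

\section{The Proper Forcing Axiom}\label{sec5}

Under PFA we have $\mathfrak b=\mathfrak d=\aleph_2$, and the covering
hypothesis of Theorem~\ref{slalom} fails at $\aleph_1$. Instead we build
a finite square by recursion of length $\o_2$. The forcing axiom is used
to pass the stages of uncountable cofinality.

Let $\lhd_m$, $m<\o$, be forests on $\o_1$ witnessing $S_{\aleph_0}$. On
the set $I=\o_1\times\o$ let $D^*$ be the filter generated by the sets
$$Y_k=\{(\eta,m):k\lhd_m\eta\},\qquad k<\o_1.$$
These sets have the finite intersection property, and
$s(\eta,m)=\{k:k\lhd_m\eta\}$ is a regularizer of $D^*$. Although $D^*$
has only $\aleph_1$ generators, under PFA it satisfies a form of
goodness.

\begin{lemma}\label{good}
Assume PFA. Let $X_{ij}\in D^*$ for $i<j<\o_1$. Then there are an
uncountable $Z\subseteq\o_1$ and sets $W_i\in D^*$, $i\in Z$, such that
$W_i\cap W_j\subseteq X_{ij}$ for all $i<j$ in $Z$.
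\end{lemma}

\pf Choose finite sets $t_{ij}\subseteq\o_1$ with
$\bigcap_{l\in t_{ij}}Y_l\subseteq X_{ij}$. Call $(j,k')$ a {\em node}
if $j<k'<\o_1$ and $t_{ij}\subseteq k'$ for all $i<j$. For each $j$ this
holds for all sufficiently large $k'$. Given a node $(j,k')$ and $i<j$,
let $m$ be least such that $l\lhd_m k'$ for all $l\in t_{ij}$, and put
$$F(i,j,k')=\{k:k\lhd_m k'\}.$$
This set is finite, and
\begin{equation}\label{refine}
k<k'\ \mbox{ and }\ k\notin F(i,j,k')\quad\Longrightarrow\quad
Y_k\cap Y_{k'}\subseteq X_{ij}.
\end{equation}
Indeed, let $(\eta,n)\in Y_k\cap Y_{k'}$. Since $\lhd_n$ is a forest,
$k\lhd_nk'$, and hence $n>m$. So $l\lhd_nk'\lhd_n\eta$ for all
$l\in t_{ij}$, which gives $(\eta,n)\in X_{ij}$.

Call a set $z$ of nodes {\em free} if $k\notin F(i,j,k')$ whenever
$(i,k),(j,k')\in z$ and $k<j$. It is enough to find a free set whose
first coordinates are unbounded in $\o_1$. From such a set we can select
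nodes $(i_\nu,k_\nu)$, $\nu<\o_1$, with $k_\mu<i_\nu$ for $\mu<\nu$. By
(\ref{refine}) we may then take $Z=\{i_\nu:\nu<\o_1\}$ and
$W_{i_\nu}=Y_{k_\nu}$.

Let $\mathbb P$ consist of the pairs $p=(z_p,\mathcal E_p)$ such that
\begin{description}
\item[(P1)] $z_p$ is a finite free set of nodes,
\item[(P2)] $\mathcal E_p$ is a finite set of countable elementary
submodels of $H(\o_2)$, linearly ordered by $\in$,
\item[(P3)] if $x<y$ are ordinals occurring in $z_p$, then some member
of $\mathcal E_p$ contains $x$ but not $y$.
\end{description}
The order is reverse inclusion in both coordinates.

Let $\chi$ be a sufficiently large regular cardinal. Let
$N^*\prec H(\chi)$ be countable with $\mathbb P\in N^*$, and let
$N=N^*\cap H(\o_2)$.
\medskip

\noindent{\bf Claim:} Every $p\in\mathbb P$ with $N\in\mathcal E_p$ is
$(N^*,\mathbb P)$-generic.
\medskip

Let $O\in N^*$ be dense and open. The hypothesis on $p$ passes to its
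extensions. So we may assume $p\in O$, and we must find
$q\in O\cap N^*$ compatible with $p$.

Let $r$ be the set of ordinals in $N$ which occur in $z_p$. Let
$x_1<\dots<x_n$ be the other ordinals occurring in $z_p$. For an
increasing tuple $\bar y=(y_1,\dots,y_n)$ of countable ordinals above
all members of $r$, let $z(\bar y)$ be obtained from $z_p$ by replacing
each $x_l$ with $y_l$. Let $T_n$ be the set of such $\bar y$ for which
there is $q\in O$ with
$$z_q=z(\bar y)\qquad\mbox{and}\qquad
\mathcal E_q\supseteq\mathcal E_p\cap N.$$
For $l<n$ let $T_l$ be the set of $l$-tuples which have uncountably many
extensions in $T_{l+1}$. The map $\bar y\mapsto z(\bar y)$ is determined
by $r$ and a finite pattern. Hence all the sets $T_l$ belong to $N^*$,
and therefore to $N$.

We show by downward induction that $(x_1,\dots,x_l)\in T_l$. For $l=n$
the witness is $p$. For $l<n$ there is $N'\in\mathcal E_p$ with
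$N\subseteq N'$ which contains $x_1,\dots,x_l$ but not $x_{l+1}$: take
$N'=N$ if $l=0$, and use (P2) and (P3) otherwise. The set
$\{y:(x_1,\dots,x_l,y)\in T_{l+1}\}$ belongs to $N'$ and contains
$x_{l+1}\notin N'$. So it is uncountable, as required.

In particular the empty tuple lies in $T_0$. We can therefore choose
$y_1,\dots,y_n\in N$ successively with $(y_1,\dots,y_l)\in T_l$. At each
step there are infinitely many candidates in $N$. So we can also require
that $y_l$ avoid the finite set
\begin{equation}\label{avoid}
\bigcup\big\{F(i,j,k'):i\in r\cup\{y_1,\dots,y_{l-1}\},\
(j,k')\in z_p,\ j\notin N\big\}.
\end{equation}
Take $q\in N^*$ witnessing $\bar y\in T_n$. We check that
$(z_p\cup z_q,\mathcal E_p\cup\mathcal E_q)$ is a condition.

Since $\mathcal E_p\cap N\subseteq\mathcal E_q\subseteq N$, (P2) holds.
Since $N$ separates every $y_l$ from every $x_{l'}$, (P3) holds. For
(P1), let $(i,k)$ and $(j,k')$ be nodes of $z_p\cup z_q$ with $k<j$
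which do not both lie in $z_p$ and do not both lie in $z_q$. If $(i,k)$
were in $z_p\setminus z_q$, then $k\notin N$, so $j\notin N$ and
$(j,k')\in z_p$, a contradiction. Thus $(i,k)\in z_q\setminus z_p$ and
$(j,k')\in z_p$. It follows that $k=y_l$ for some $l$, and that
$i\in r\cup\{y_1,\dots,y_{l-1}\}$. As $j>y_l$, we have $j\notin r$ and
so $j\notin N$. Now $k\notin F(i,j,k')$, because $y_l$ avoids the set
(\ref{avoid}). The Claim follows.
\medskip

Every $p\in N^*$ has the extension $(z_p,\mathcal E_p\cup\{N\})$. So
$\mathbb P$ is proper, by the Claim.

Fix one model $N^*$ as above and let $i=N\cap\o_1$. Choose a countable
$N'\prec H(\o_2)$ with $N\in N'$, and choose $k\notin N'$ such that
$(i,k)$ is a node. Then $p^*=(\{(i,k)\},\{N,N'\})$ is an
$(N^*,\mathbb P)$-generic condition. Let $G$ be a generic filter
containing $p^*$. The set of first coordinates of $\bigcup_{p\in G}z_p$
belongs to $N^*[G]$ and contains $i=N^*[G]\cap\o_1$. It is therefore
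unbounded in $\o_1$.

Hence, for each $\eta<\o_1$, the conditions having a node with first
coordinate above $\eta$ are dense below $p^*$. By PFA there is a filter
meeting these $\aleph_1$ sets. The union of the sets $z_p$ over this
filter is the required free set. \qed

\begin{theorem}\label{pfa}
PFA implies that $\sfino$ holds for every regular filter $D$ on $\o_1$.
\end{theorem}

\pf By Observation~\ref{transfer} it suffices to find a finite square on
$\o_2$ for $D^*$. We begin with ranks which will bound the heights of
the forests. Let $<_\d$ and $h_\d$ come from $S_{\aleph_1}$. For
$\x\in I$ and $\b<\o_2$, writing $t=s(\x)$, put
$$r_\b(\x)=\sum_{\d\in t}|t\cap h_\d(\b)|\cdot(|t|+1)^{|t\cap\d|}.$$
This is a number written in base $|t|+1$, with one digit for each
$\d\in t$, the larger $\d$ being the more significant. In particular
$r_\b(\x)<(|t|+1)^{|t|}$.

Suppose $\a<_\e\b$ and $\e,h_\e(\a)\in t$. At $\e$ the digit of
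$r_\a(\x)$ is smaller than that of $r_\b(\x)$. At every $\d>\e$ in $t$
it is no larger, because $\a<_\d\b$. Hence
\begin{equation}\label{rank}
\a<\b\quad\Longrightarrow\quad r_\a(\x)<r_\b(\x)\ \mbox{ a.e.}
\end{equation}

By recursion on $\b<\o_2$ we now choose the parent of $\b$ in each
forest $\prec_\x$, so that
\begin{description}
\item[(R1)] $\a\prec_\x\b$ implies $r_\a(\x)<r_\b(\x)$,
\item[(R2)] if $\a<\b$, then $\a\prec_\x\b$ a.e.
\end{description}
By (R1) the forests will have finite height, and so by (R2) they will
form a finite square.

Let $\b>0$. We first find a cofinal set $Z\subseteq\b$ and sets
$W_\g\in D^*$, $\g\in Z$, such that for all $\g<\g'$ in $Z$,
\begin{equation}\label{clique}
\x\in W_\g\cap W_{\g'}\quad\Longrightarrow\quad\g\prec_\x\g'.
\end{equation}

\noindent{\bf Case 1:} $\b=\g+1$. Let $Z=\{\g\}$ and $W_\g=I$.
\medskip

\noindent{\bf Case 2:} $\cof(\b)=\o$. Let $Z=\{\g_n:n<\o\}$ be an
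increasing cofinal sequence, and let
$W_{\g_n}=\{\x:\g_m\prec_\x\g_n\mbox{ for all }m<n\}$.
\medskip

\noindent{\bf Case 3:} $\cof(\b)=\o_1$. Take an increasing cofinal
sequence $\langle\g_i:i<\o_1\rangle$, and apply Lemma~\ref{good} to the
sets $X_{ij}=\{\x:\g_i\prec_\x\g_j\}$. The uncountable set of indices
given by the lemma determines a cofinal subsequence, which we take as
$Z$.
\medskip

In each case, for $\x\in I$ let
$$Q(\x)=\{\g\in Z:\x\in W_\g\mbox{ and }r_\g(\x)<r_\b(\x)\}.$$
By (\ref{clique}) this set is a $\prec_\x$-chain, and by (R1) it is
finite. If it is nonempty, let its maximum be the parent of $\b$ in
$\prec_\x$. Otherwise $\b$ has no parent. This preserves (R1).

For (R2), given $\a<\b$, pick $\g\in Z$ with $\a\le\g$. By the induction
hypothesis and (\ref{rank}), we have $\a\preceq_\x\g$ and $\g\in Q(\x)$
a.e. For such $\x$ we get $\a\preceq_\x\max Q(\x)\prec_\x\b$. \qed

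PFA implies $2^{\aleph_1}=\aleph_2$ (see \cite[Chapter 31]{J}). So the
consequences of $\sfin$ recalled in Section~\ref{sec1} give isomorphism,
as in Problem 18, for arbitrary regular filters.

\begin{corollary}
Assume PFA, and let $D$ be a regular filter on $\o_1$. If
$\mm_i\equiv\mn_i$, $i<\o_1$, are models of size at most $\aleph_2$ in a
vocabulary of size at most $\aleph_1$, then
$\prod_i\mm_i/D\cong\prod_i\mn_i/D$.
\end{corollary}

\begin{remark}\rm
At a singular strong limit cardinal $\l$, the statement that $\sfin$
holds for all regular filters is equivalent to
$(\aleph_1,\aleph_0)\to(\l^+,\l)$, by \cite{KS1}. This equivalence does
not extend to $\aleph_1$. There the transfer principle yields a special
$\aleph_2$-Aronszajn tree (see \cite{M}), whereas under PFA there are no
$\aleph_2$-Aronszajn trees \cite{Ba}. A weakly compact cardinal is enough
to separate the two statements. The iterated Sacks model of \cite{BL}
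built from such a cardinal has no $\aleph_2$-Aronszajn trees and
satisfies $\mathfrak d=\aleph_1$, so Corollary~\ref{invariants} applies
in it.
\end{remark}

\section{Concluding remarks}\label{sec6}

Conjecture 1 of \cite{KSV2} concerns the failure of $\sfin$ for a
regular filter on a regular cardinal. Our results restrict where such a
failure can occur. The filter cannot be doubly regular, and its quotient
algebra must contain a strictly increasing sequence of length $\l^+$. If
$\l=\aleph_1$, then also $\mathfrak b\le\aleph_2\le\mathfrak d$ and PFA
is false.

Our theorems for arbitrary regular filters all use assumptions beyond
$ZFC$, and they leave out one case of Martin's Axiom.
\medskip

\noindent{\bf Question 1:} Does Martin's Axiom together with
$2^{\aleph_0}=\aleph_2$ imply $\sfino$ for every regular filter $D$ on
$\o_1$?
\medskip

The filter used in the proof of Theorem~\ref{singular} has a small
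quotient, but it is not maximal.
\medskip

\noindent{\bf Question 2:} Suppose that $\l$ is singular and that
$\sfin$ holds for every regular ultrafilter $D$ on $\l$. Does $S_\l$
follow?

\end{document}
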